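\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\alph*)}}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde S}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\title[The sharp reverse isoperimetric inequality]{The sharp reverse isoperimetric inequality for Lipschitz boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
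Groman--Solomon and Duval bounded the boundary length of a $J$-holomorphic curve by its area when the boundary lies on a smooth Lagrangian or totally real submanifold. We prove such a bound, for curves of any topological type, when the boundary lies on a compact set that is locally contained in a graph over $\R^n\subset\C^n$ with Lipschitz constant $K<1$. The length is at most $\bigl(\sqrt{(1+K^2)/(1-K^2)}+o(1)\bigr)/r$ times the area within distance $r$ of the set, as $r\to0$. For $n\geq2$ both the constant and the range of $K$ are optimal, even for disks and Lagrangian tori. In particular, there is a Lagrangian torus with $K=1$ that bounds a holomorphic disk of finite area and infinite boundary length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lipschitz graphs in $\C^n$}\label{sec:flat}

Consider a holomorphic curve $u=x+iy$ in $\C^n$ whose boundary lies partly on $\R^n$ and partly in $\{|y|\geq r\}$. The function $|y|$ is subharmonic on the curve, and along the real part of the boundary its normal derivative is the speed of $u$. It follows that the length of that part is at most $1/r$ times the area of the curve in $\{|y|<r\}$. This is the model computation of Duval~\cite{Du}.

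Now replace $\R^n$ by the graph $L$ of a Lipschitz map. The argument is no longer available. Already for the graph of $K|x|$ in $\C$, with any $K>0$, no subharmonic function is comparable to the distance from $L$. Nor is it clear that the boundary of the curve is rectifiable. We will see that the inequality nevertheless survives as long as the Lipschitz constant is less than $1$.

We use the following conventions. A \textbf{$J$-holomorphic curve} in an almost Hermitian manifold $(M,J,g)$ is a continuous map $u:\Sigma\to M$, from a compact Riemann surface with boundary, that is $J$-holomorphic in the interior. The structures $J$ and $g$ are smooth, and $\dim M=2n$. For a closed set $Z\subset M$, let $N_r(Z)$ be its open $r$-neighborhood, and let $\Area(u;N_r(Z))$ be the area of the restriction of $u$ to $u^{-1}(N_r(Z))$. Let $\ell(\partial u;Z)$ be the length of the part of the boundary in $Z$, that is, the infimum of the lengths $\ell(u|_U)$ over open sets $U\subset\partial\Sigma$ containing $\partial\Sigma\cap u^{-1}(Z)$. Lengths and areas are counted with multiplicity. Put
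\[
c(K)=\sqrt{\frac{1+K^2}{1-K^2}},\qquad 0\leq K<1.
\]

\begin{tm}\label{tm:flat}
Let $L=\{x+ih(x)\}\subset\C^n$, where $h:\R^n\to\R^n$ has Lipschitz constant $K<1$. Let $Z\subset L$ be closed and let $r>0$. Every holomorphic curve $u:\Sigma\to\C^n$ with $u(\partial\Sigma)\cap N_r(Z)\subset L$ satisfies
\[
\ell(\partial u;Z)\leq\frac{c(K)}{r}\Area(u;N_r(Z)).
\]
\end{tm}

\subsection{The compact case}

Let $L$ be a smooth compact Lagrangian submanifold of a compact symplectic manifold $(M,\omega)$, let $J$ be tamed by $\omega$, and let $g$ be the symmetrization of $\omega(\cdot,J\cdot)$. Groman and Solomon~\cite[Theorem 1.1]{GS} proved that $J$-holomorphic curves with boundary on $L$ satisfy
\begin{equation}\label{eq:GS}
\ell(u|_{\partial\Sigma})\leq f_1\Area(u)+g_1\operatorname{genus}(\Sigma_\C),
\end{equation}
where $\Sigma_\C$ is the double of $\Sigma$ and $f_1,g_1$ do not depend on the curve. Duval~\cite{Du} removed the genus term. He showed that for any smooth compact totally real $L$ of dimension $n$ there is a constant $A$ with $\ell(u|_{\partial\Sigma})\leq\frac Ar\Area(u;N_r(L))$ for small $r$. Following Abouzaid~\cite{Ab}, Chass\'e, Hicks and Nho~\cite{CHN} extended Duval's method to polygons with boundary on several smooth Lagrangians that meet in a locally standard way. They bound the length outside a neighborhood of the intersections. All of these arguments use at least second derivatives of the boundary condition. For rougher boundary conditions, H\"older continuity of holomorphic disks was studied by Chirka, Coupet and Sukhov~\cite{CCS}.

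\begin{df}\label{df:slope}
A closed set $L\subset M$ has \textbf{slope at most $K$} if for every $x\in L$ and $K'>K$ there is a unitary identification $T_xM\simeq\C^n$ such that
\begin{equation}\label{eq:slope}
|\im(v-v')|\leq K'|\re(v-v')|
\end{equation}
for all $v,v'\in\exp_x^{-1}(L)$ sufficiently close to $0$.
\end{df}

Thus $L$ is locally a subset of a Lipschitz graph. It need not be a manifold. Every compact totally real submanifold has slope less than $1$ for every Hermitian metric; see Lemma~\ref{lm:totreal}. A smooth Lagrangian has slope $0$ when $J$ is compatible with $\omega$. Our main result is the following.

\begin{tm}\label{tm:compact}
Let $(M,J,g)$ be a compact almost Hermitian manifold, and let $L\subset M$ be a closed set of slope at most $K<1$. For every $c>c(K)$ there is an $r_0>0$ such that
\begin{equation}\label{eq:main}
\ell(\partial u;Z)\leq\frac cr\Area(u;N_r(Z))
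\end{equation}
for all $r\in(0,r_0]$, all closed sets $Z\subset L$, and all $J$-holomorphic curves $u:\Sigma\to M$ with $u(\partial\Sigma)\cap N_r(Z)\subset L$.
\end{tm}

Taking $Z=L$ and $r=r_0$ gives~\eqref{eq:GS}, with $g_1=0$, for every set of slope less than $1$. In particular, a curve of finite area with boundary on such a set has rectifiable boundary. Since nothing is assumed outside $N_r(Z)$, the theorem also bounds the boundary length of a polygon away from the intersections of its boundary conditions, whatever those intersections look like. It does not address the length near the intersections.

\subsection{The optimal constant and the optimal slope}

By a \textbf{Lipschitz Lagrangian} we mean a subset that is locally, in Darboux coordinates, the graph of the differential of a $C^{1,1}$ function. One might hope that~\eqref{eq:GS} holds for all compact Lipschitz Lagrangians. This is false. The Lagrangian condition improves neither the range of $K$ nor the constant in Theorem~\ref{tm:compact}.

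\begin{tm}\label{tm:sharp}
For each $n\geq2$ there is a compact K\"ahler manifold $M$ of complex dimension $n$ in which the following hold.
\begin{enumerate}
\item\label{sh:a} For every $K\in[0,1)$ there are a Lipschitz Lagrangian torus $L$ of slope at most $K$, holomorphic disks $u_j$ with boundary on $L$, and radii $r_j\to0$, such that
\[
\lim_{j\to\infty}\frac{r_j\,\ell(\partial u_j;L)}{\Area(u_j;N_{r_j}(L))}=c(K).
\]
\item\label{sh:b} There is a Lipschitz Lagrangian torus of slope at most $1$ that bounds a holomorphic disk of finite area and infinite boundary length.
\end{enumerate}
\end{tm}

\subsection{The general case}

Theorems~\ref{tm:flat} and~\ref{tm:compact} follow from a single statement, which also shows what $r_0$ depends on. We say that $(M,J,g)$ has \textbf{$B$-bounded geometry} if $g$ is complete, its injectivity radius is at least $1/B$, and the $C^2$ norms of $J$ and of the curvature tensor are at most $B$.

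\begin{df}\label{df:spacelike}
Let $\kappa\in(0,1]$ and $a>0$. A closed set $L\subset M$ is \textbf{$(\kappa,a)$-spacelike} if for each $x\in L$ there is a complex quadratic form $Q_x$ on $(T_xM,J)$ such that $|Q_x(v)|\leq|v|^2$ for all $v$, and
\[
\re Q_x(v-v')\geq\kappa|v-v'|^2
\]
for all $v,v'\in\exp_x^{-1}(L)$ with $|v|,|v'|<a$.
\end{df}

For the standard form $Q(z)=\sum z_j^2$ on $\C^n$ and $z=x+iy$, we have
\begin{equation}\label{eq:QK}
K^2|x|^2-|y|^2=\frac{1+K^2}{2}\re Q(z)-\frac{1-K^2}{2}|z|^2.
\end{equation}
So a graph with Lipschitz constant $K<1$ is spacelike with $\kappa=c(K)^{-2}$.

\begin{tm}\label{tm:general}
Suppose $(M,J,g)$ has $B$-bounded geometry and $L\subset M$ is $(\kappa,a)$-spacelike. Then the conclusion of Theorem~\ref{tm:compact} holds for every $c>\kappa^{-1/2}$, with $r_0$ depending only on $n,B,\kappa,a$ and $c$.
\end{tm}

In the non-compact inequality~\cite[Theorem 1.4]{GS}, the constants depend on the $C^2$ norm of the second fundamental form of $L$. Here they depend on $L$ only through the directions of its short chords.

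\subsection{Idea of the proof}

Suppose that $M=\C^n$ and that the boundary of the domain consists of two unions of circles $E_0$ and $E_1$, with $u(E_0)\subset L$. For points $p,q$ of the domain, put
\[
D(p,q)=Q(u(p)-u(q)).
\]
This function is symmetric and holomorphic, and its real part is non-negative on $E_0\times E_0$. The use of such positivity for graphs with Lipschitz constant less than $1$ goes back to work of Wermer~\cite{Wer} and H\"ormander--Wermer~\cite{HW} on polynomial approximation.

On pairs of boundary points there is a positive symmetric measure $\nu$, the one in Douglas's formula for the Dirichlet integral~\cite{Do,Doob}. Near the diagonal it looks like $dp\,dq/\pi|p-q|^2$. By Green's formula, the product of $D$ with a bounded function that is holomorphic in $p$ has integral zero against $\nu$.

Let $G$ be the harmonic function equal to $0$ on $E_0$ and $1$ on $E_1$, and let $f$ be a multivalued holomorphic function with real part $G$. We multiply $D$ by the Cauchy kernel
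\[
\frac1\xi=\frac1{\eps+f(p)+\overline{f(q)}}.
\]
Exchanging $p$ and $q$ conjugates this kernel and preserves $D$ and $\nu$. So on $E_0\times E_0$ only its real part contributes, and this is a Poisson kernel. As $\eps\to0$, pairs near the diagonal produce the squared $L^2$ norm of the derivative of $u|_{E_0}$, as in a Rellich identity. Many other pairs contribute as well, in a way that depends on the topology of the domain. However, all of them contribute with the same sign, so they can be discarded. Pairs that involve $E_1$ are controlled by the area. For general $J$ the function $D$ is only approximately holomorphic, and we absorb the errors by first running the argument with $\xi^{-1/2}$ in place of $\xi^{-1}$.

Section~\ref{sec:prelim} sets up the measure $\nu$ and Green's formula. Section~\ref{sec:D} constructs $D$ on an almost Hermitian manifold. Section~\ref{sec:bound} proves the central estimate, Theorem~\ref{tm:bound}, and Section~\ref{sec:app} derives Theorems~\ref{tm:flat}, \ref{tm:compact} and~\ref{tm:general} from it. Theorem~\ref{tm:sharp} is proved in Section~\ref{sec:sharp}.

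\section{Preliminaries on bordered surfaces}\label{sec:prelim}

Let $S$ be a compact connected Riemann surface with non-empty boundary. We fix a smooth conformal metric on $S$ in order to define $\nabla$, $\Delta$ and the area element $dA$. The integrals below do not depend on this choice. A $J$-holomorphic curve $u:S\to M$ is conformal, and $\Area(u)=\frac12\int_S|\nabla u|^2dA$. In a holomorphic coordinate $s+it$, differentiating $u_t=Ju_s$ gives
\begin{equation}\label{eq:tension}
\nabla_su_s+\nabla_tu_t=(\nabla_{u_t}J)u_s-(\nabla_{u_s}J)u_t.
\end{equation}

\subsection{Capacity}\label{sec:cap}

Let $E_0,E_1\subset\partial S$ be disjoint finite unions of closed arcs and circles, with $E_0\neq\emptyset$. Let $G:S\to[0,1]$ be the continuous function that is harmonic in the interior, equals $0$ on $E_0$ and $1$ on $E_1$, and has vanishing normal derivative on the rest of $\partial S$. If $E_1=\emptyset$, then $G=0$. Put
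\[
\Capa(E_0,E_1)=\int_S|\nabla G|^2dA.
\]
We recall some classical facts about this mixed problem; see~\cite[Chapter 4]{Ah}. The function $G$ minimizes the Dirichlet integral among continuous functions that have the same values on $E_0\cup E_1$ and are locally Lipschitz in the interior. Its local harmonic conjugates extend continuously to $\partial S$. This follows by reflection, after taking the square root of a local coordinate at the endpoints of the arcs. If $E_1\neq\emptyset$, a harmonic conjugate is a smooth local coordinate on the interior of $E_0$, and its total variation along $E_0$ is $\Capa(E_0,E_1)$.

The universal cover of $S$ is $\tS=\overline\D\setminus\Lambda$, where $\D$ is the unit disk and $\Lambda$ is a closed subset of the unit circle. The deck group $\Gamma$ acts by M\"obius transformations. The set $\Lambda$ has measure zero, because the Poisson integral of its indicator function descends to a harmonic function on $S$ that vanishes on $\partial S$. We regard functions on $S$ as $\Gamma$-invariant functions on $\tS$.

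Let $f:\tS\to\C$ be continuous and holomorphic in $\D$, with $\re f=G$. For $\eps\in(0,1]$, define
\begin{equation}\label{eq:xi}
\xi(w,q)=\eps+f(w)+\overline{f(q)},\qquad w,q\in\tS.
\end{equation}
A deck transformation changes $f$ by an imaginary constant. Hence $\xi$ is invariant under the diagonal action of $\Gamma$. Moreover,
\begin{equation}\label{eq:xiprop}
\xi(q,w)=\overline{\xi(w,q)},\qquad \re\xi(w,q)=\eps+G(w)+G(q).
\end{equation}

\subsection{Green's formula for pairs of points}

The measure
\[
d\nu=\frac{|dp|\,|dq|}{\pi|p-q|^2}
\]
on pairs of distinct points of the unit circle is M\"obius invariant. So it descends to $(\partial\tS\times\partial\tS)/\Gamma$, and integrals against $\nu$ are always taken over this quotient. Since $\nu$ is symmetric, an integrable function $\Phi$ has the same integral as
\[
\Phi^{\mathrm{sym}}(p,q)=\tfrac12\bigl(\Phi(p,q)+\Phi(q,p)\bigr).
\]
Let $P(w,q)=(1-|w|^2)/(2\pi|w-q|^2)$ be the Poisson kernel. For a $\Gamma$-invariant function $\Theta$ on $\D\times\partial\tS$, write
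\[
\E_w[\Theta]=\int_{\partial\D}P(w,q)\,\Theta(w,q)\,|dq|.
\]
This is a function on the interior of $S$. Derivatives of functions of $(w,q)$ are always taken in $w$.

\begin{lm}\label{lm:smooth}
Let $\Phi$ be a bounded measurable $\Gamma$-invariant function on $\tS\times\partial\tS$. Suppose that $\Phi(\cdot,q)$ is smooth on $\tS$ and vanishes at $q$ together with its differential, and that $\Delta\Phi$ is bounded. If $\Phi$ is non-negative or $\nu$-integrable, then
\begin{equation}\label{eq:green}
\int\Phi\,d\nu=\int_S\E_w[\Delta\Phi]\,dA(w).
\end{equation}
\end{lm}

\begin{proof}
Let $\mathcal G(w,w')=\frac1{2\pi}\log\left|\frac{1-\bar ww'}{w-w'}\right|$ be the Green function of $\D$. Let $V$ solve $\Delta V=-1$ on $S$ with zero boundary values. The Riesz decomposition of $V$ on $\D$ gives $\int_\D\mathcal G(w,w')\,dA(w')\leq V(w)$. Thus, for fixed $q$, the Green potential of $\Delta\Phi(\cdot,q)$ is bounded and tends to zero at every point of $\partial\tS$. As $\Lambda$ is a null set,
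\[
\Phi(w,q)=\int_{\partial\D}P(w,p)\Phi(p,q)\,|dp|-\int_\D\mathcal G(w,w')\Delta\Phi(w',q)\,dA(w').
\]
Put $w=\rho q$, divide by $1-\rho$, and let $\rho\to1$. The left side tends to zero. The quotient $P(\rho q,p)/(1-\rho)$ tends to $1/(\pi|p-q|^2)$ and is bounded by a multiple of this limit, while $\Phi(p,q)=O(|p-q|^2)$. The quotient $\mathcal G(\rho q,w')/(1-\rho)$ tends to $P(w',q)$. Away from $q$ it is bounded by a multiple of $\mathcal G(0,w')$. Near $q$ it is bounded by $1/|\rho q-w'|$, so it is uniformly integrable there. We obtain
\[
\int_{\partial\D}\frac{\Phi(p,q)}{\pi|p-q|^2}\,|dp|=\int_\D P(w,q)\,\Delta\Phi(w,q)\,dA(w).
\]
Integrate in $q$ over a fundamental domain $\Pi'$ for $\Gamma$ in $\partial\tS$. The left side becomes $\int\Phi\,d\nu$. Let $\Pi$ be a fundamental domain in $\D$. Both $\D\times\Pi'$ and $\Pi\times\partial\tS$ are fundamental domains for the diagonal action, and the measure $P(w,q)\,|dq|\,dA(w)$ is invariant. So the right side becomes the right side of~\eqref{eq:green}.
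\end{proof}

For harmonic $v$ and $\Phi=|v(w)-v(q)|^2$, equation~\eqref{eq:green} is Douglas's formula. By Dirichlet's principle, it follows that every smooth $v:S\to\R^N$ satisfies
\begin{equation}\label{eq:douglas}
\int|v(p)-v(q)|^2d\nu\leq2\int_S|\nabla v|^2dA.
\end{equation}
Neither our curves nor $f$ need be smooth up to the boundary, so we require the following extension.

\begin{lm}\label{lm:green}
Let $u:S\to M$ be a $J$-holomorphic curve of finite area. Let $\phi$ be a smooth function on $M\times M$ that vanishes on the diagonal together with its differential. Let $k$ be a smooth function on $\{\re\xi\geq\eps\}$ that is bounded in $C^2$, and let $m$ be a continuous function on $\partial S$. Then
\[
\Phi(w,q)=\phi(u(w),u(q))\,k(\xi(w,q))\,m(q)
\]
satisfies~\eqref{eq:green}, and both integrals converge absolutely.
\end{lm}

\begin{proof}
Embed $M$ as a closed submanifold of some $\R^N$ and extend $\phi$ smoothly. Since $u(S)$ is compact, \eqref{eq:tension} shows that the Laplacian of $u:S\to\R^N$ is bounded by a multiple of $|\nabla u|^2$. So it is integrable.

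Choose holomorphic collar coordinates $(s,t)\in[0,s_0)\times S^1$ near each boundary circle, and a cutoff function $\chi(s)$ that has compact support in $[0,s_0)$ and equals $1$ near $0$. For large $j$, let $\psi_j:S\to S$ be given by $(s,t)\mapsto(s+\chi(s)/j,t)$ on the collars and by the identity elsewhere. Lift it to an equivariant map of $\tS$ close to the identity. The maps $u_j=u\circ\psi_j$ and $f_j=f\circ\psi_j$ are smooth up to the boundary and converge pointwise to $u$ and $f$. Since $\psi_j$ is a translation near $\partial S$, their gradients converge in $L^2(S)$ and their Laplacians converge in $L^1(S)$.

Define $\Phi_j$ using $u_j,f_j$ in place of $u,f$. There is a constant $C$, independent of $j$, such that
\begin{equation}\label{eq:dom}
|\Phi_j(p,q)|\leq C|u_j(p)-u_j(q)|^2.
\end{equation}
By~\eqref{eq:douglas}, $\Phi_j$ is $\nu$-integrable, and Lemma~\ref{lm:smooth} applies to it. The function $\Delta\Phi_j$ is a sum of terms that are quadratic in $\nabla u_j,\nabla f_j$ or linear in $\Delta u_j,\Delta f_j$. The coefficients are uniformly bounded and converge pointwise. Hence the right sides of~\eqref{eq:green} converge. By~\eqref{eq:douglas}, the functions $u_j(p)-u_j(q)$ form a Cauchy sequence in $L^2(\nu)$. So the majorants in~\eqref{eq:dom} converge in $L^1(\nu)$, and the left sides converge by the generalized dominated convergence theorem.
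\end{proof}

\subsection{Recovering the length}

Let $\mathcal E$ be the set of pairs $(p,q)$, modulo $\Gamma$, for which both $p$ and $q$ lie over $E_0$. Let $d$ denote the Riemannian distance on $M$.

\begin{lm}\label{lm:length}
Suppose $E_1\neq\emptyset$. Let $u:S\to M$ be continuous, and let $\delta$ be a continuous metric on $M$ that agrees with $d$ near the diagonal. Then
\[
\ell(u|_{E_0})^2\leq\Capa(E_0,E_1)\,\liminf_{\eps\to0}\int_{\mathcal E}\delta(u(p),u(q))^2\,\re\frac1\xi\,d\nu.
\]
\end{lm}

\begin{proof}
Choose a compact arc in the interior of each component of $E_0$, and let $I$ be the union of these arcs. Lift each arc to $\partial\tS$ and use $t=\im f$ as a coordinate near it. The total $t$-length of $I$ is at most $\Capa(E_0,E_1)$. For small $\tau\neq0$, put
\[
\mu(\tau)=\int_I\frac{d(u(t+\tau),u(t))^2}{\tau^2}\,dt.
\]
The quantity $|\tau|^{-1}\int_Id(u(t+\tau),u(t))\,dt$ is at least the average length of the polygons inscribed in $u|_I$ with parameter step $|\tau|$. These lengths tend to $\ell(u|_I)\in[0,\infty]$ as $\tau\to0$. So the Cauchy--Schwarz inequality gives
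\[
\ell(u|_I)^2\leq\Capa(E_0,E_1)\,\liminf_{\tau\to0}\mu(\tau).
\]
The integrand in the lemma is non-negative. Keep only the pairs for which $q$ has coordinate $t\in I$ and $p$ is the nearby point with coordinate $t+\tau$, where $|\tau|<\tau_0$. For these pairs $\xi=\eps+i\tau$, and $d\nu=(1+o(1))\,dt\,d\tau/(\pi\tau^2)$ uniformly as $\tau_0\to0$. They contribute
\[
(1+o(1))\int_{-\tau_0}^{\tau_0}\mu(\tau)\,\frac{\eps\,d\tau}{\pi(\eps^2+\tau^2)}.
\]
The mass of the kernel on $(-\tau_0,\tau_0)$ tends to $1$ as $\eps\to0$. Let $\eps\to0$, then $\tau_0\to0$, and finally let $I$ exhaust $E_0$.
\end{proof}

\section{A complex squared distance}\label{sec:D}

In this section and the next, $M$ has $B$-bounded geometry, $L\neq\emptyset$ is $(\kappa,a)$-spacelike, and $\lambda\in(0,\kappa)$ is fixed. The letter $C$ denotes positive constants that depend only on $n,B,\kappa,a$ and $\lambda$. The same holds for implied constants. The next lemma provides substitutes for the functions $|x-y|^2$ and $Q(x-y)$ on $\C^n\times\C^n$.

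\begin{lm}\label{lm:D}
There are a metric $\delta\leq\min(d,1)$ on $M$, which agrees with $d$ near the diagonal and has smooth square $\sigma=\delta^2$, and a smooth symmetric function $D:M\times M\to\C$, such that the following hold.
\begin{enumerate}
\item\label{D:a} $|D|\leq\sigma$ on $M\times M$, and $\re D\geq\lambda\sigma$ on $L\times L$.
\item\label{D:b} $|dD|\leq C\delta$.
\item\label{D:c} Let $u$ be $J$-holomorphic and let $y\in M$. Writing $\delta,\sigma,D$ for their compositions with $w\mapsto(u(w),y)$, we have
\begin{align}
|\nabla\sigma|&\leq\sqrt2\,\delta|\nabla u|,&\bigl|\Delta\sigma-2|\nabla u|^2\bigr|&\leq C\delta|\nabla u|^2,\label{eq:sig}\\
|\bar\partial D|&\leq C\sigma|\nabla u|,&|\Delta D|&\leq C\delta|\nabla u|^2.\label{eq:Dest}
\end{align}
\end{enumerate}
\end{lm}

\begin{proof}
In normal coordinates on balls of a radius depending only on $n$ and $B$, the coefficients of $g$ and $J$ are uniformly bounded in $C^2$; see~\cite{Ei}. Let $b\in(0,\frac14)$ be small compared with this radius and with $a$. We fix it below.

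Let $\theta$ be a smooth concave non-decreasing function with $\theta(t)=t$ for $t\leq2b$, which is constant for $t\geq4b$. Put $\delta=\theta\circ d$. The Hessian of $\sigma(\cdot,y)$ is $2g+O(\delta)$. Where $d\leq2b$, this follows from the Hessian comparison theorem. Elsewhere the Hessian is bounded and $\delta\geq2b$. By~\eqref{eq:tension}, any smooth function $\phi$ on $M$ satisfies
\begin{multline}\label{eq:chain}
(\partial_s^2+\partial_t^2)(\phi\circ u)\\=\Hess\phi(u_s,u_s)+\Hess\phi(Ju_s,Ju_s)+O(|d\phi|\,|u_s|^2).
\end{multline}
This gives the second inequality in~\eqref{eq:sig}. The first holds because $\delta(\cdot,y)$ is $1$-Lipschitz and the operator norm of $du$ is $|\nabla u|/\sqrt2$.

By~\eqref{eq:chain}, it remains to construct a symmetric $D$ that satisfies~\ref{D:a} and, for unit vectors $v\in T_xM$,
\begin{equation}\label{eq:three}
\begin{gathered}
|dD(v)|\leq C\delta,\qquad|dD(v)+i\,dD(Jv)|\leq C\delta^2,\\
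|\Hess D(v,v)+\Hess D(Jv,Jv)|\leq C\delta.
\end{gathered}
\end{equation}
Here $D(x,y)$ is differentiated in $x$.

Let $\{x_\alpha\}$ be a maximal $b$-separated subset of $L$. Use normal coordinates to identify the ball $B_{4b}(x_\alpha)$ with a ball in the complex vector space $T_{x_\alpha}M$. Let $Q_\alpha$ denote the form $Q_{x_\alpha}$ of Definition~\ref{df:spacelike}, and also its polarization. In these coordinates put $\pi_x=\frac12(1-iJ_x)$. Then $\pi_xJ_x=i\pi_x$. Moreover, $\pi_x=1+O(b)$ and $|x-y|=(1+O(b))\,d(x,y)$, with constants depending only on $n$ and $B$. Define
\[
D_\alpha(x,y)=\frac{1-C_0b}2\Bigl(Q_\alpha\bigl(\pi_x(x-y)\bigr)+Q_\alpha\bigl(\pi_y(x-y)\bigr)\Bigr).
\]
Choose $C_0=C_0(n,B)$ large and then $b$ small. Then $|D_\alpha|\leq d^2$ on $B_{4b}(x_\alpha)^2$, and $\re D_\alpha\geq\lambda d^2$ when in addition both points lie in $L$. We have
\begin{align*}
dD_\alpha(v)&=2(1-C_0b)\,Q_\alpha\bigl(\pi_x(x-y),\pi_xv\bigr)+O(d^2),\\
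\Hess D_\alpha(v,v)&=2(1-C_0b)\,Q_\alpha(\pi_xv)+O(d).
\end{align*}
Since $\pi_xJ_x=i\pi_x$, the function $D_\alpha$ satisfies~\eqref{eq:three} where $d\leq2b$.

Choose smooth functions $\chi_\alpha\geq0$, supported in $B_{2b}(x_\alpha)$ and bounded by $C$ in $C^2$, such that $\sum\chi_\alpha\leq1$ with equality on $L$. Their supports have bounded overlap. Let $\eta(x,y)\in[0,1]$ be a smooth function of $d(x,y)$ that equals $1$ for $d\leq b$ and $0$ for $d\geq2b$. Set
\[
D=\eta\sum_\alpha\frac{\chi_\alpha(x)+\chi_\alpha(y)}2\,D_\alpha+(1-\eta)\sigma.
\]
Property~\ref{D:a} follows by convexity. For a function of size $O(\delta^2)$, the estimates~\eqref{eq:three} are preserved under multiplication by a function bounded in $C^2$. The term $(1-\eta)\sigma$ satisfies them because it is bounded in $C^2$ and vanishes where $\delta\leq b$. So $D$ satisfies~\eqref{eq:three}.
\end{proof}

\begin{lm}\label{lm:near}
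For all $x,y\in M$,
\[
\re D(x,y)\geq\tfrac34\lambda\,\sigma(x,y)-C\bigl(d(x,L)^2+d(y,L)^2\bigr).
\]
\end{lm}

\begin{proof}
Let $x',y'\in L$ be nearest points to $x,y$. Put $e=d(x,L)+d(y,L)$ and $\delta=\delta(x,y)$. Integrating Lemma~\ref{lm:D}\ref{D:b} along minimizing geodesics gives $|D(x,y)-D(x',y')|\leq C(\delta+e)e$. The triangle inequality gives $\sigma(x',y')\geq\delta^2-2\delta e$. Hence
\[
\re D(x,y)\geq\lambda\delta^2-C(\delta e+e^2)\geq\tfrac34\lambda\delta^2-Ce^2.\qedhere
\]
\end{proof}

\section{A priori bound in terms of capacity}\label{sec:bound}

\begin{tm}\label{tm:bound}
There are $r_1>0$ and $C$, depending only on $n,B,\kappa,a$ and $\lambda$, such that the following holds for $0<r\leq r_1$. Let $S,E_0,E_1$ be as in Section~\ref{sec:cap}. Let $u:S\to N_r(L)$ be a $J$-holomorphic curve of finite area with $u(\partial S\setminus E_1)\subset L$. Then
\[
\lambda\,\ell(u|_{E_0})^2\leq(1+Cr)\Area(u)\Capa(E_0,E_1).
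\]
\end{tm}

We keep these hypotheses throughout the section, decreasing $r_1$ when necessary. No constant will depend on $S$, $u$, $r$ or $\eps$. When their arguments are omitted, $\delta,\sigma,D$ are evaluated at $(u(w),u(q))$, or at $(u(p),u(q))$ in integrals against $\nu$. Three lemmas are needed to control the error terms in Lemma~\ref{lm:D}\ref{D:c}. The first says that $u(w)$ is close to most boundary values seen from $w$ when $G(w)$ is small.

\begin{lm}\label{lm:var}
At every interior point $w$, we have $\E_w[\sigma]\leq Cr^2G(w)$.
\end{lm}

\begin{proof}
For $j=1,2$, define $h_j=\re D-\frac j4\lambda\sigma$ on $M\times M$. By~\eqref{eq:sig} and~\eqref{eq:Dest},
\[
\Delta\bigl(h_j(u,y)\bigr)\leq\bigl(C\delta(u,y)-\tfrac\lambda2\bigr)|\nabla u|^2.
\]
So there is a constant $\delta_0>0$ such that $h_j(u,y)$ is superharmonic where $\delta(u,y)<\delta_0$. Put $\gamma=\lambda\delta_0^2/16$. By Lemma~\ref{lm:near}, if $r_1$ is small, then $h_j(x,y)\geq3\gamma$ whenever $x,y\in N_r(L)$ and $\delta(x,y)\geq\delta_0$. Define
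\[
\hat h_1=\min(h_1,2\gamma),\qquad\hat h_2=\min(h_2,\gamma).
\]
For $y\in N_r(L)$, the function $\hat h_j(u,y)$ is constant near each point where $\delta(u,y)\geq\delta_0$. It is therefore superharmonic on the whole interior of $S$.

Take $y=u(w)$. As $\hat h_1$ is symmetric and vanishes on the diagonal,
\begin{equation}\label{eq:h1}
\E_w[\hat h_1(u(w),u(q))]\leq\hat h_1(u(w),u(w))=0.
\end{equation}
Next, every $p\in\partial S$ satisfies $d(u(p),L)^2\leq r^2G(p)$. So Lemma~\ref{lm:near} gives
\[
\hat h_2(u(p),u(q))\geq-Cr^2\bigl(G(p)+G(q)\bigr),\qquad p,q\in\partial S.
\]
By the minimum principle, this remains true with $w$ in place of $p$. Since $\E_w[G(q)]=G(w)$, we get
\begin{equation}\label{eq:h2}
\E_w[\hat h_2(u(w),u(q))]\geq-2Cr^2G(w).
\end{equation}
Finally, since $\sigma\leq1$,
\[
\hat h_1-\hat h_2\geq\min(\lambda\sigma/4,\gamma)\geq\sigma/C.
\]
Subtracting~\eqref{eq:h2} from~\eqref{eq:h1} proves the lemma.
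\end{proof}

Fix $\eps\in(0,1]$, and write $G_\eps=\eps+G(w)$. By~\eqref{eq:xiprop} we have $|\xi|\geq G_\eps$, and clearly $G_\eps\leq2$. Powers of $\xi$ are taken with the principal branch. Define
\[
X=\int_S\Bigl(G_\eps^{-1/2}|\nabla u|^2+|\nabla G|^2\,\E_w\bigl[\sigma|\xi|^{-5/2}\bigr]\Bigr)dA,
\]
which is finite because $\eps>0$. All error terms will be bounded by
\[
R(w,q)=G_\eps^{-1}\delta\,|\nabla u|^2+G_\eps^{-3/4}\sigma\,|\xi|^{-5/4}|\nabla u|\,|\nabla G|.
\]

\begin{lm}\label{lm:err}
For $\beta\in\{0,\frac12,1\}$, we have $|\Delta(D\xi^{-\beta})|\leq CR$. Moreover,
\[
\int_S\E_w[R]\,dA\leq CrX.
\]
\end{lm}

\begin{proof}
The function $\xi$ is holomorphic in $w$, and its complex derivative has norm $|\nabla G|$. So the cross term in $\Delta(D\xi^{-\beta})$ involves only $\bar\partial D$, and~\eqref{eq:Dest} gives
\[
|\Delta(D\xi^{-\beta})|\leq C\delta|\xi|^{-\beta}|\nabla u|^2+C\beta\sigma|\xi|^{-\beta-1}|\nabla u|\,|\nabla G|.
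\]
Here $|\xi|^{-\beta}\leq2G_\eps^{-1}$, and $|\xi|^{-\beta-1}\leq2G_\eps^{-3/4}|\xi|^{-5/4}$ when $\beta\geq\frac12$. This proves the first claim.

By Lemma~\ref{lm:var} and the Cauchy--Schwarz inequality,
\[
\E_w[\delta]\leq CrG_\eps^{1/2},\qquad\E_w\bigl[\sigma|\xi|^{-5/4}\bigr]\leq CrG_\eps^{1/2}\,\E_w\bigl[\sigma|\xi|^{-5/2}\bigr]^{1/2}.
\]
Therefore
\[
\E_w[R]\leq Cr\Bigl(G_\eps^{-1/2}|\nabla u|^2+G_\eps^{-1/4}|\nabla u|\cdot|\nabla G|\,\E_w\bigl[\sigma|\xi|^{-5/2}\bigr]^{1/2}\Bigr),
\]
which is at most $Cr$ times the integrand of $X$.
\end{proof}

\begin{lm}\label{lm:X}
$X\leq C\Area(u)$.
\end{lm}

\begin{proof}
Let $H=\re\xi^{1/2}$. This function is harmonic in $w$ and symmetric in its two arguments. It satisfies
\[
\tfrac12|\xi|\leq H^2\leq|\xi|,\qquad|\nabla H|=\tfrac12|\xi|^{-1/2}|\nabla G|.
\]
We apply Lemma~\ref{lm:green} to the two terms of
\[
\Psi=\frac{\lambda\sigma}{2H}-\re\bigl(D\xi^{-1/2}\bigr).
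\]

Consider first the interior integral. Put $Y=\delta|\nabla H|/H$. By~\eqref{eq:sig} and the bound $1/H\leq2/G_\eps$,
\begin{align*}
\Delta\frac\sigma H&=\frac{\Delta\sigma}H-\frac{2\nabla\sigma\cdot\nabla H}{H^2}+\frac{2\sigma|\nabla H|^2}{H^3}\\
&\geq\frac{2|\nabla u|^2-2\sqrt2\,|\nabla u|\,Y+2Y^2}H-CR\\
&\geq\frac{|\nabla u|^2+Y^2}{2H}-CR\\
&\geq\tfrac12|\xi|^{-1/2}|\nabla u|^2+\tfrac18\sigma|\xi|^{-5/2}|\nabla G|^2-CR.
\end{align*}
As a function of $q\in\D$, $\xi^{-1/2}$ is bounded and antiholomorphic. Hence
\[
\E_w\bigl[|\xi|^{-1/2}\bigr]\geq\bigl|\E_w\bigl[\xi^{-1/2}\bigr]\bigr|=\xi(w,w)^{-1/2}\geq(2G_\eps)^{-1/2}.
\]
Together with Lemma~\ref{lm:err}, this gives
\begin{equation}\label{eq:Xlow}
\int\Psi\,d\nu\geq\Bigl(\frac\lambda{16}-Cr\Bigr)X.
\end{equation}

Now consider the boundary integral. By~\eqref{eq:xiprop} and the symmetry of $D$,
\[
\Psi^{\mathrm{sym}}=\frac{\lambda\sigma}{2H}-\re D\cdot\re\xi^{-1/2},\qquad\re\xi^{-1/2}=\frac H{|\xi|}\geq\frac1{2H}.
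\]
If neither $p$ nor $q$ lies over $E_1$, then $\re D\geq\lambda\sigma$, so $\Psi^{\mathrm{sym}}\leq0$. Otherwise $|\xi|\geq1$, so $\Psi^{\mathrm{sym}}\leq2\sigma$. Thus, by Lemma~\ref{lm:green} and~\eqref{eq:sig},
\begin{equation}\label{eq:Xup}
\int\Psi\,d\nu\leq2\int\sigma\,d\nu=2\int_S\E_w[\Delta\sigma]\,dA\leq C\Area(u).
\end{equation}
For small $r_1$, the lemma follows from~\eqref{eq:Xlow} and~\eqref{eq:Xup}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:bound}}]
If $E_1=\emptyset$, then $G=0$. Lemma~\ref{lm:var} then shows that each interior value $u(w)$ equals $u(q)$ for almost every $q$, so $u$ is constant. Assume $E_1\neq\emptyset$, and let
\[
\Phi(w,q)=\sigma-\re D+4\bigl(1-G(q)\bigr)\re\frac D\xi.
\]
By~\eqref{eq:sig} and Lemma~\ref{lm:err}, $\Delta\Phi\leq2|\nabla u|^2+CR$. So Lemmas~\ref{lm:green}, \ref{lm:err} and~\ref{lm:X} give
\begin{equation}\label{eq:upper}
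\int\Phi\,d\nu\leq4\Area(u)+CrX\leq4(1+Cr)\Area(u).
\end{equation}

To bound $\Phi^{\mathrm{sym}}(p,q)$ from below, we may assume $G(q)\leq G(p)$. With $\xi=\xi(p,q)$, we compute
\begin{align*}
\Phi^{\mathrm{sym}}&=\sigma-\re\left[D\left(1-\frac{2(1-G(q))}\xi-\frac{2(1-G(p))}{\bar\xi}\right)\right]\\
&=\sigma-\re\left[D\,\frac{\xi-2(G(p)-G(q))}\xi\right]+4\bigl(1-G(p)\bigr)\re D\,\re\frac1\xi.
\end{align*}
Since $0\leq G(p)-G(q)\leq\re\xi$, the fraction in the last bracket has modulus at most $1$. As $|D|\leq\sigma$, it follows that
\[
\Phi^{\mathrm{sym}}\geq4\bigl(1-G(p)\bigr)\re D\,\re\frac1\xi.
\]
If $p$ or $q$ lies over $E_1$, then $G(p)=1$ and the right side vanishes. Otherwise $\re D\geq\lambda\sigma$. So $\Phi^{\mathrm{sym}}\geq0$ everywhere, and $\Phi^{\mathrm{sym}}\geq4\lambda\sigma\re(1/\xi)$ on $\mathcal E$. By~\eqref{eq:upper},
\[
\lambda\int_{\mathcal E}\sigma\,\re\frac1\xi\,d\nu\leq(1+Cr)\Area(u)
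\]
for every $\eps\in(0,1]$. Lemma~\ref{lm:length} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:general}}]
Fix $\lambda$ with $c^{-2}<\lambda<\kappa$. With the constants of Theorem~\ref{tm:bound}, choose $r_0\leq r_1$ such that $1+Cr_0\leq\lambda c^2$. Let $r\leq r_0$. We may assume that $Z\neq\emptyset$ and that $\Area(u;N_r(Z))$ is finite.

Let $\rho=d(u,Z):\Sigma\to\R$. Given $\eta\in(0,r/6)$, choose a smooth function $\psi$ on $\Sigma$ with $|\psi-\rho|<\eta$. Choose $t_0\in(\eta,2\eta)$ and $t_1\in(r-2\eta,r-\eta)$ that are regular values of both $\psi$ and $\psi|_{\partial\Sigma}$. The set $U=\partial\Sigma\cap\{\psi\leq t_0\}$ is a neighborhood of $\partial\Sigma\cap u^{-1}(Z)$ in $\partial\Sigma$.

Let $S$ be a component of $\{\psi\leq t_1\}$ that meets $U$. It is a compact surface with finitely many corners. By Carath\'eodory's extension theorem, it has the structure of a Riemann surface with boundary, with the same topology and the same complex structure in the interior. Put
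\[
E_0=S\cap U,\qquad E_1=S\cap\{\psi=t_1\}.
\]
Then $u(S)\subset N_r(Z)\subset N_r(L)$. Since $\partial S\setminus E_1\subset\partial\Sigma$, we also have $u(\partial S\setminus E_1)\subset L$.

On $E_0$ we have $\rho<3\eta$, and on $E_1$ we have $\rho>r-3\eta$. So the truncation of $(\rho-3\eta)/(r-6\eta)$ to $[0,1]$ is a competitor for $G$. By conformality, $|\nabla\rho|^2\leq\frac12|\nabla u|^2$ almost everywhere. Therefore
\[
\Capa(E_0,E_1)\leq\frac{\Area(u|_S)}{(r-6\eta)^2},
\]
and Theorem~\ref{tm:bound} gives
\[
\ell(u|_{E_0})\leq\frac c{r-6\eta}\Area(u|_S).
\]
Summing over the components $S$ and letting $\eta\to0$ yields~\eqref{eq:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:flat}}]
By~\eqref{eq:QK}, every dilate of $L$ is $(c(K)^{-2},1)$-spacelike. Given $c>c(K)$, Theorem~\ref{tm:general} provides one $r_0$ that works for all of these dilates. Inequality~\eqref{eq:main} is invariant under dilation, so it holds for all $r$. Let $c\to c(K)$.
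\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:compact}}]
Choose $K<K'<K''<1$ with $c(K'')<c$. Let $x\in L$. For $x'$ close to $x$, the map $\exp_x^{-1}\circ\exp_{x'}$ is $C^1$-close, on a small ball of fixed radius, to a unitary map. So~\eqref{eq:slope} at $x$ implies the same inequality with $K''$ at all nearby $x'\in L$, on balls of a common radius. By compactness and~\eqref{eq:QK}, $L$ is $(c(K'')^{-2},a)$-spacelike for some $a>0$. Now apply Theorem~\ref{tm:general}.
\end{proof}

The next lemma shows that Theorem~\ref{tm:compact} contains~\eqref{eq:GS} and the theorem of~\cite{Du}.

\begin{lm}\label{lm:totreal}
A compact totally real submanifold $L$ of an almost Hermitian manifold has slope at most $K$ for some $K<1$.
\end{lm}

\begin{proof}
Let $x\in L$, and let $W\supset T_xL$ be a totally real subspace of dimension $n$. In a suitable orthonormal basis of $W$, the form $g(J\cdot,\cdot)$ is a sum of $2\times2$ blocks with off-diagonal entries $\pm c_j$, together with a zero block of size one if $n$ is odd. Since $W$ is totally real, $0\leq c_j<1$. Write $c_j=2k_j/(1+k_j^2)$ with $0\leq k_j<1$. The real plane in $\C^2$ spanned by $(1,ik_j)$ and $(-ik_j,1)$ has the same normal form as the $j$th block, and its vectors satisfy $|\im v|=k_j|\re v|$.

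Let $W'\subset\C^n$ be the direct sum of these planes, and of $\R$ if $n$ is odd. There is a real linear isomorphism $W\to W'$ preserving Hermitian products, and it extends to a unitary map $T_xM\to\C^n$. So~\eqref{eq:slope} holds at $x$ for every $K'>\max k_j$. The compactness argument of the preceding proof gives a bound $K<1$ independent of $x$.
\end{proof}

\section{Optimality of the constant and of the slope}\label{sec:sharp}

The examples are holomorphic curves with velocity $(\cos\varphi,\sin\varphi)$. For $\varphi\in\C$, this vector satisfies
\begin{equation}\label{eq:vel}
Q(\cos\varphi,\sin\varphi)=1,\qquad|(\cos\varphi,\sin\varphi)|^2=\cosh(2\im\varphi)\leq e^{2|\im\varphi|}.
\end{equation}
Note that $\sqrt{\cosh2b}=c(\tanh b)$. To make the boundary long, we want $|\im\varphi|$ to be close to $b$ along most of it. To fit the boundary into a Lagrangian graph, we want $\varphi$ to change very little at each scale. Both aims are met by the universal covering map of a strip with many punctures. This use of covering maps comes from the construction of inner functions with small hyperbolic derivative by Aleksandrov, Anderson and Nicolau~\cite{AAN}. In this section $C$ and all implied constants are absolute.

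\begin{lm}\label{lm:cover}
Let $b\in(0,\infty]$ and $\eps\in(0,1]$. There is a holomorphic map $\phi:\D\to\{|\im z|<b\}$ with $\phi(0)=0$ such that
\begin{gather}
(1-|w|^2)\,|\phi'(w)|\,e^{2|\im\phi(w)|}\leq\eps,\qquad w\in\D,\label{eq:bloch}\\
\sup_{\rho<1}\frac1{2\pi}\int_0^{2\pi}\sqrt{\cosh\bigl(2\im\phi(\rho e^{it})\bigr)}\,dt\geq\sqrt{\cosh2b}.\label{eq:means}
\end{gather}
\end{lm}

\begin{proof}
Let $Y\subset\C$ be a translate of the lattice $\eta(\Z+i\Z)$ that does not contain $1$. The set $Y'$ of all $z$ with $e^{2iz}\in Y$ or $e^{-2iz}\in Y$ is closed, discrete and infinite, and $0\notin Y'$. Let $\phi$ be a universal covering map of $\Omega=\{|\im z|<b\}\setminus Y'$ with $\phi(0)=0$. The images of $e^{\pm2i\phi}$ contain no disk of radius $\eta$. By Bloch's theorem, $(1-|w|^2)|(e^{\pm2i\phi})'|\leq C\eta$. This gives~\eqref{eq:bloch} when $\eta$ is small.

By~\eqref{eq:vel}, the function $k(z)=\sqrt{\cosh(2\im z)}$ is subharmonic. Suppose the supremum in~\eqref{eq:means} is finite. Then it is the value at $0$ of the least harmonic majorant of $k\circ\phi$. This majorant is invariant under deck transformations, so it descends to a harmonic function $h\geq k$ on $\Omega$. Being positive, $h$ extends across $Y'$ to a superharmonic function on the strip, still at least $k$. For $b'<b$, the minimum principle for positive superharmonic functions on $\{|\im z|<b'\}$ gives $h(0)\geq\sqrt{\cosh2b'}$. Let $b'\to b$.
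\end{proof}

We will use the extension theorem of Wells~\cite{Wel}, in the form given in~\cite[Theorem 3.4]{ALM}.

\begin{tm}\label{tm:wells}
Let $K>0$ and $A\subset\R^m$. Suppose $F_0:A\to\R$ and $V:A\to\R^m$ satisfy
\begin{multline}\label{eq:wells}
\left|F_0(x')-F_0(x)-\tfrac12\bigl(V(x)+V(x')\bigr)\cdot(x'-x)\right|\\
\leq\frac{K^2|x'-x|^2-|V(x')-V(x)|^2}{4K}
\end{multline}
for all $x,x'\in A$. Then there is an $F\in C^{1,1}(\R^m)$ with $F|_A=F_0$, $\nabla F|_A=V$ and $\Lip(\nabla F)\leq K$. Among all such functions there is a largest one.
\end{tm}

\begin{pr}\label{pr:model}
Suppose that either $0<\tanh b<K<1$, or $K=1$ and $b=\infty$. There are a map $u:\{\im\zeta\geq0\}\to\C^2$ and a function $F\in C^{1,1}(\R^2)$ with the following properties.
\begin{enumerate}
\item\label{m:a} $u(\zeta)=(\zeta,0)+v(e^{i\zeta})$, where $v$ is continuous on $\overline\D$, holomorphic in $\D$, and has finite Dirichlet integral.
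\item\label{m:b} $F$ is $2\pi$-periodic in $x_1$ and vanishes for large $|x_2|$. Moreover, $\Lip(\nabla F)\leq K$ and $u(\R)\subset\{x+i\nabla F(x)\}$.
\item\label{m:c} $\ell(u|_{[0,2\pi]})\geq2\pi\sqrt{\cosh2b}$.
\end{enumerate}
\end{pr}

\begin{proof}
Take $\phi$ from Lemma~\ref{lm:cover}, with $\eps$ to be chosen. Write $\zeta=t+is$ and $\varphi(\zeta)=\phi(e^{i\zeta})$. Let $u=x+iy$ be a primitive of $(\cos\varphi,\sin\varphi)$ on $\{s>0\}$. Since $\phi(0)=0$, it has the form in~\ref{m:a} with $v$ holomorphic in $\D$. By~\eqref{eq:bloch}, $|\varphi'|\leq\eps e^{-2|\im\varphi|}/(2s)$. Hence
\begin{equation}\label{eq:slow}
|u''|\leq\frac\eps{2s}\,e^{-|\im\varphi|},\qquad\bigl|\nabla e^{2|\im\varphi|}\bigr|\leq\frac\eps s,
\end{equation}
the second inequality being understood as a local Lipschitz bound.

\emph{Approximation by a line.} Fix $t_0\in\R$ and $h>0$, and consider the box $\mathcal B=\{t_0\leq t\leq t_0+h,\ 0<s\leq h\}$. Put
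\[
\zeta_0=t_0+ih,\qquad p_0=u'(\zeta_0),\qquad m=e^{|\im\varphi(\zeta_0)|}.
\]
Then $1\leq|p_0|\leq m$. We claim that on $\mathcal B$,
\begin{equation}\label{eq:box}
|u'(\zeta)-p_0|\leq\frac{5\eps\mu}m,\qquad\text{where }\mu=1+\log\frac hs.
\end{equation}
Join $\zeta_0$ to $\zeta$ by a horizontal segment followed by a vertical one. This path has hyperbolic length at most $\mu$. By~\eqref{eq:slow}, $e^{2|\im\varphi|}$ stays within $\eps\mu$ of $m^2$ along it. If $m^2\geq2\eps\mu$, then $e^{|\im\varphi|}\geq m/\sqrt2$ on the path, and~\eqref{eq:box} follows by integrating $u''$. Otherwise $|u'(\zeta)|^2\leq3\eps\mu$ and $|p_0|^2\leq m^2\leq2\eps\mu$, which again gives~\eqref{eq:box}.

By~\eqref{eq:box}, $u'$ is square integrable on $\mathcal B$ and uniformly integrable on its vertical segments. This proves~\ref{m:a}. Let
\[
e(\zeta)=u(\zeta)-u(\zeta_0)-(\zeta-\zeta_0)p_0.
\]
Then $\sup_{\mathcal B}|e|$, and the lengths of $e$ along the top and the vertical sides of $\mathcal B$, are at most $C\eps h/m$. Also $\int_{\mathcal B}|e'|^2\leq C\eps^2h^2$.

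\emph{Chords.} Let $z=u(t_0+h)-u(t_0)=hp_0+O(\eps h/m)$. Since $|p_0|\leq m$, equation~\eqref{eq:vel} gives
\[
Q(z)=h^2(1+O(\eps)),\qquad|z|^2=h^2\bigl(|p_0|^2+O(\eps)\bigr).
\]
If $K=1$, put $\gamma=1$. If $K<1$, put $\gamma=\frac12(1+K^2)-\frac12(1-K^2)\cosh2b$, which is positive because $\tanh b<K$. In both cases,~\eqref{eq:QK} gives
\begin{equation}\label{eq:chord}
K^2|\re z|^2-|\im z|^2\geq(\gamma-C\eps)h^2.
\end{equation}

\emph{Action.} Define
\[
\mathcal A(t)=\lim_{s\to0}\int_{is}^{t+is}u^*(y\cdot dx),
\]
integrating along the horizontal segment. The limit exists by Stokes' theorem and~\eqref{eq:box}. The number
\[
\alpha=\mathcal A(t_0+h)-\mathcal A(t_0)-\tfrac12\bigl(y(t_0)+y(t_0+h)\bigr)\cdot\re z
\]
is the limit as $s\to0$ of the integral of $y\cdot dx$ around the loop formed by the arc $u([t_0,t_0+h]+is)$ and its chord. Let $\omega$ be the standard symplectic form and $e_*=e(t_0+is)$. The loop integral equals
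\[
-\frac12\int_{t_0}^{t_0+h}\omega\bigl((t-t_0)p_0+e-e_*,\;p_0+e'\bigr)\,dt,
\]
with $e$ and $e'$ evaluated at $t+is$. Expand the integrand. The term with $p_0$ in both places vanishes. The two mixed terms are at most $Ch|p_0|\sup|e|\leq C\eps h^2$, after integrating one of them by parts. For the term $\int\omega(e-e_*,de)$, we apply Stokes' theorem on the part of $\mathcal B$ above height $s$. The bounds on $e$ show that it is at most $C\eps^2h^2$. Therefore
\begin{equation}\label{eq:action}
|\alpha|\leq C\eps h^2.
\end{equation}

\emph{Extension.} Choose $\eps$ so small that~\eqref{eq:chord} and~\eqref{eq:action} imply
\[
4K|\alpha|<K^2|\re z|^2-|\im z|^2
\]
for all $t_0$ and $h$. Then $t\mapsto x(t)$ is injective, and the data $F_0(x(t))=\mathcal A(t)$, $V(x(t))=y(t)$ satisfy~\eqref{eq:wells} on $x(\R)$.

The difference $\mathcal A(t+2\pi)-\mathcal A(t)$ is constant. Adding $(i\beta,0)$ to $u$, with $\beta\in\R$, changes it by $2\pi\beta$ and affects neither $z$ nor $\alpha$. So we may assume that $\mathcal A$ is periodic. It is then bounded, by~\eqref{eq:action}. The functions $y(t)$ and $x_2(t)$ are bounded too. Extend $F_0$ and $V$ by zero to $\{|x_2|\geq T\}$. For a point of this set and a point of $x(\R)$, the left side of~\eqref{eq:wells} grows at most linearly in their distance, while the right side grows quadratically. So~\eqref{eq:wells} continues to hold if $T$ is large. Let $F$ be the largest extension given by Theorem~\ref{tm:wells}. It is periodic in $x_1$ because the data are. This proves~\ref{m:b}.

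\emph{Length.} By the Poisson formula for $v$, the curve $t\mapsto u(t+is)$ is, up to an additive constant, an average of the curves $t\mapsto u(t-\tau)$. So its length over a period is at most $\ell(u|_{[0,2\pi]})$. Now~\ref{m:c} follows from~\eqref{eq:vel} and~\eqref{eq:means}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:sharp}}]
Let
\[
M=\C P^1\times\bigl(\C/2\pi(\Z+i\Z)\bigr)^{n-1}.
\]
Write points of $\C^*\subset\C P^1$ as $e^{iz_1}$. Give $\C P^1$ a conformal metric that equals $|dz_1|^2$ on $\{|y_1|\leq1\}$, and give the other factors their flat metrics. If $F\in C^{1,1}(\R^n/2\pi\Z^n)$ and $|\nabla F|<1$, then $L_F=\{x+i\nabla F(x)\}$ is a Lipschitz Lagrangian torus in $M$ of slope at most $\Lip(\nabla F)$.

Let $u,v,F$ be as in Proposition~\ref{pr:model}. For a large integer $N$ and $\beta\in\R$, put
\begin{align*}
u_{N,\beta}(\zeta)&=\bigl(N^{-1}u(N\zeta)+(0,\beta),0,\ldots,0\bigr),\\
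F_{N,\beta}(x)&=N^{-2}F\bigl(Nx_1,N(x_2-\beta)\bigr).
\end{align*}
The function $F_{N,\beta}$ is supported in a slab about $\{x_2=\beta\}$ whose width tends to zero as $N\to\infty$, so we may regard it as a function on the torus. Its gradient is $K$-Lipschitz and tends uniformly to zero. In terms of $w=e^{i\zeta}$, the map $u_{N,\beta}$ is the holomorphic disk
\[
w\mapsto\bigl(w\,e^{iv_1(w^N)/N},\ \beta+v_2(w^N)/N,\ 0,\ldots,0\bigr)\in M.
\]
It has finite area, its boundary lies on $L_{F_{N,\beta}}$, and its boundary length is $\ell(u|_{[0,2\pi]})$. Taking $K=1$ and $b=\infty$ proves~\ref{sh:b}.

We turn to~\ref{sh:a}. For $K=0$, take $F=0$ and the disk $w\mapsto(w,0,\ldots,0)$. Suppose $0<K<1$. By Parseval's identity, the Euclidean area of $u_{N,\beta}$ on $\{0\leq t\leq2\pi,\ 0<s<s_1\}$ is at most
\begin{equation}\label{eq:area}
2\pi s_1+\frac1N\int_\D|v'|^2.
\end{equation}
Choose $b_j$ with $\tanh b_j\uparrow K$, and put $\beta_j=2^{-j}$ and $r_j=2^{-j-3}$ for $j\geq1$. The slabs $\{|x_2-\beta_j|<2r_j\}$ are pairwise disjoint. Apply Proposition~\ref{pr:model} with $b=b_j$, and let $u_j=u_{N_j,\beta_j}$ and $F_j=F_{N_j,\beta_j}$ be the resulting disk and function. Choose $N_j$ so large that each of the following is at most $r_j/j$: the value of $|x_2-\beta_j|$ on the support of $F_j$, the $C^1$ norm of $F_j$, the distance from $u_j(\zeta)$ to $(\zeta,\beta_j,0,\ldots,0)$ in $\C^n$, and the last term of~\eqref{eq:area}.

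The series $F_\infty=\sum F_j$ converges in $C^1$. Its terms have disjoint supports, so $\Lip(\nabla F_\infty)\leq K$. All the disks $u_j$ have boundary on $L=L_{F_\infty}$. Suppose $u_j(t+is)$ is within distance $r_j$ of a point of $L$. That point lies over the $j$th slab, so it satisfies $|y|\leq r_j/j$. Hence $s<r_j(1+2/j)$. By~\eqref{eq:area},
\[
\Area(u_j;N_{r_j}(L))\leq2\pi r_j(1+3/j).
\]
On the other hand, $\ell(\partial u_j;L)\geq2\pi\,c(\tanh b_j)$. So the lower limit of the ratio in~\ref{sh:a} is at least $c(K)$. By Theorem~\ref{tm:compact}, its upper limit is at most $c(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abouzaid, \emph{Homological mirror symmetry without correction}, J. Amer. Math. Soc. \textbf{34} (2021), 1059--1173.

\bibitem{Ah} L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, New York, 1973.

\bibitem{AAN} A.~B. Aleksandrov, J.~M. Anderson and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. (3) \textbf{79} (1999), 318--352.

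\bibitem{ALM} D.~Azagra, E.~Le~Gruyer and C.~Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. \textbf{274} (2018), 3003--3032, arXiv:1706.02235.

\bibitem{CHN} J.-P. Chass\'e, J.~Hicks and Y.~J. Nho, \emph{Reverse isoperimetric inequalities for Lagrangian intersection Floer theory}, arXiv:2306.04761.

\bibitem{CCS} E.~M. Chirka, B.~Coupet and A.~B. Sukhov, \emph{On boundary regularity of analytic discs}, Michigan Math. J. \textbf{46} (1999), 271--279.

\bibitem{Doob} J.~L. Doob, \emph{Boundary properties of functions with finite Dirichlet integrals}, Ann. Inst. Fourier \textbf{12} (1962), 573--621.

\bibitem{Do} J.~Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. \textbf{33} (1931), 263--321.

\bibitem{Du} J.~Duval, \emph{On a result by Y.~Groman and J.~P.~Solomon}, Math. Ann. \textbf{364} (2016), 1361--1363, arXiv:1502.04929.

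\bibitem{Ei} J.~Eichhorn, \emph{The boundedness of connection coefficients and their derivatives}, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{GS} Y.~Groman and J.~P. Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, Geom. Funct. Anal. \textbf{24} (2014), 1448--1515, arXiv:1210.4001.

\bibitem{HW} L.~H\"ormander and J.~Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. \textbf{23} (1968), 5--21.

\bibitem{Wel} J.~C. Wells, \emph{Differentiable functions on Banach spaces with Lipschitz derivatives}, J. Differential Geom. \textbf{8} (1973), 135--152.

\bibitem{Wer} J.~Wermer, \emph{Approximation on a disk}, Math. Ann. \textbf{155} (1964), 331--333.

\end{thebibliography}

\end{document}
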